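\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator\diver{div}
\DeclareMathOperator\vol{Vol}
\DeclareMathOperator\area{Area}
\DeclareMathOperator\hess{Hess}
\DeclareMathOperator\ric{Ric}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\tr{tr}

\begin{document}
\title[Critical curvature bounds]{Critical curvature bounds for the asymptotic Dirichlet problem in Cartan-Hadamard manifolds}
\author{Claude}
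\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the radial curvature bounds
\[
-\frac{\Lambda(\log r)^{\lambda}}{r^2}\le K\le-\frac{c}{r^2\log r},\qquad \lambda\ge-1,
\]
force the solvability of the asymptotic Dirichlet problem for the Laplace and minimal graph equations on a Cartan-Hadamard manifold of dimension $n\ge3$. They do so if and only if $c>1+\min\{\lambda/2,\lambda/4\}$. At the critical value we construct manifolds on which all bounded solutions of both equations are constant. In particular, March's threshold $c=1/2$ for rotationally symmetric manifolds extends to general manifolds when $\lambda=-1$ and fails for every larger $\lambda$. The solvability follows from a criterion that involves only the curvature upper bound and the volume growth. A similar criterion is proved for all $\cA$-harmonic equations of type $1<p<n$.
\end{abstract}
\maketitle

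\section{Introduction}\label{sec_intro}
Let $M$ be an $n$-dimensional Cartan-Hadamard manifold, i.e.\ a complete simply connected Riemannian manifold of nonpositive sectional curvature. Attaching the sphere at infinity $\partial_\infty M$ turns $M$ into a closed ball $\bar M$. The \emph{asymptotic Dirichlet problem} for an elliptic equation is \emph{solvable} if every continuous function on $\partial_\infty M$ extends to a unique solution that is continuous on $\bar M$. We consider the Laplace equation, the minimal graph equation
\begin{equation}\label{Mequ}
\diver\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0,
\end{equation}
and the $\cA$-harmonic equations
\begin{equation}\label{Aequ}
\diver\cA_x(\nabla u)=0
\end{equation}
of type $p$ with structure constants $\alpha\le\beta$, whose prototype is the $p$-Laplace equation (see Section~\ref{subsec_eq}). Throughout, $r$ is the distance to a fixed point $o$ and $V(R)=\vol B(o,R)$. A $2$-plane and its sectional curvature are called \emph{radial} if the plane contains $\nabla r$.

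The problem grew out of the work of Greene and Wu \cite{GW} on bounded harmonic functions. For the Laplacian it was solved under pinched negative curvature by Anderson \cite{And} and Sullivan \cite{Sul}; see also Choi \cite{Choi}. Hsu \cite{Hsu} allowed the upper bound to decay quadratically. Examples of Ancona \cite{Anc} and Borb\'ely \cite{Bor} show that for $n\ge3$ an upper bound alone does not suffice. For the nonlinear equations we refer to \cite{HoVa}, \cite{Va1}, \cite{Va2}, and the survey \cite{He2}.

The borderline for the upper bound lies at $K\le-c/(r^2\log r)$, and the question is which constants $c$ are admissible. For harmonic functions on surfaces the answer is known: Neel \cite{Neel} proved the solvability for $c>1$, and by Milnor \cite{Mil} a surface with $c=1$ can be parabolic. For $n\ge3$ the answer has been known only under rotational symmetry, where the constant is different.

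\begin{theorem}\cite{March}, \cite{CHH}\label{thm_march}
Let $M$ be a rotationally symmetric Cartan-Hadamard manifold with $n\ge3$. If its radial curvatures satisfy $K\le-c/(r^2\log r)$ for large $r$ with $c>1/2$, the asymptotic Dirichlet problem is solvable for the Laplace equation and for \eqref{Mequ}. If they satisfy the reverse inequality with $c<1/2$, all bounded harmonic functions are constant.
\end{theorem}

Without symmetry, the closest result is due to Casteras, Holopainen, and Ripoll.

\begin{theorem}\cite[Theorems 4 and 5]{CHR}\label{thm_CHR}
Suppose that, for some $\ve>\bar\ve>0$, the radial curvatures of a Cartan-Hadamard manifold satisfy
\[
-\frac{(\log r)^{2\bar\ve}}{r^2}\le K\le-\frac{1+\ve}{r^2\log r}
\]
for large $r$. Then the asymptotic Dirichlet problem for \eqref{Aequ} is solvable if $1<p<n\alpha/\beta$. It is solvable for \eqref{Mequ} if $n\ge3$ and the bounds hold for all $2$-planes.
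\end{theorem}

The same bounds imply convexity at infinity \cite{CHR2}, and for \eqref{Aequ} the lower bound can be traded for a pointwise pinching condition \cite{He1}. All these results require $c>1$. They leave open whether the optimal constant is $1/2$, $1$, or something else. We show that it depends on the lower bound, and we compute it. Consider the bounds
\begin{equation}\label{bounds}
-\frac{\Lambda(\log r)^{\lambda}}{r^2}\le K(P)\le-\frac{c}{r^2\log r}
\end{equation}
outside a compact set, where $\Lambda>0$ and $\lambda\ge-1$, and put
\[
c_*(\lambda)=\begin{cases}1+\lambda/2,&\text{if }-1\le\lambda\le0;\\ 1+\lambda/4,&\text{if }\lambda\ge0.\end{cases}
\]

\begin{theorem}\label{thm_main}
Let $n\ge3$ and $\lambda\ge-1$.
\begin{itemize}
\item[(a)] If an $n$-dimensional Cartan-Hadamard manifold satisfies \eqref{bounds} for all radial planes with $c>c_*(\lambda)$, then the asymptotic Dirichlet problem is solvable for the Laplace equation and for \eqref{Mequ}.
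\item[(b)] Let $c=c_*(\lambda)$ and $\Lambda>0$, with $\Lambda>1/2$ if $\lambda=-1$. There is an $n$-dimensional Cartan-Hadamard manifold that satisfies \eqref{bounds} for all radial planes and on which all bounded harmonic functions and all bounded solutions of \eqref{Mequ} are constant. If $\lambda>0$, it satisfies \eqref{bounds} for all planes. If $\lambda\le0$, it satisfies the upper bound for all planes, and all its sectional curvatures are $O(r^{-2})$.
\end{itemize}
\end{theorem}

Three cases deserve mention. For $\lambda=-1$ we obtain March's constant $1/2$ without any symmetry. For $\lambda=0$, that is, under quadratic curvature decay, the critical constant is Milnor's constant $1$ in every dimension. For $\lambda=2\bar\ve$ we find that, for the Laplace and minimal graph equations, the exact condition in Theorem~\ref{thm_CHR} is $\ve>\bar\ve/2$.

The failure in (b) is complete. By contrast, examples of the Ancona--Borb\'ely type, whose curvature is unbounded, can still carry many bounded harmonic functions \cite{ATU}.

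Part (a) follows from a criterion in which no curvature lower bound appears. We call $f\in C^\infty([0,\infty))$ a \emph{profile} of $M$ if $f(0)=0$, $f'(0)=1$, $f''\ge0$, and the radial curvatures of $M$ are at most $-f''(r)/f(r)$. The excess of the volume growth over the Euclidean one is measured by
\[
E(R)=\log\bigl(3+V(R)/R^n\bigr).
\]

\begin{theorem}\label{thm_lap}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge3$ with profile $f$. If, for some $\sigma>1$,
\begin{equation}\label{cond_lap}
\int^\infty\Bigl(\frac{E(r^\sigma)}{\log r}\Bigr)^{1/2}\frac{dr}{f(r)}<\infty,
\end{equation}
then the asymptotic Dirichlet problem is solvable for the Laplace equation and for \eqref{Mequ}.
\end{theorem}

\begin{theorem}\label{thm_A}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$ with profile $f$. If, for some $\sigma>1$,
\begin{equation}\label{cond_A}
\int^\infty\frac{\log V(r^\sigma)}{\log r}\,\frac{dr}{f(r)}<\infty,
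\end{equation}
then the asymptotic Dirichlet problem is solvable for every equation \eqref{Aequ} of type $1<p<n$, whatever its structure constants.
\end{theorem}

For polynomial volume growth both criteria hold as soon as $\int^\infty dr/f<\infty$. Theorem~\ref{thm_lap} also applies to quadratic upper bounds. If $K\le-a(a-1)/r^2$ and $\ric\ge-r^{2b}$ for large $r$, it gives the solvability for $-1<b<2a-3$, whereas \cite{Hsu} requires $b<a-2$.

\begin{corollary}\label{cor_p}
Let $1<p<n$.
\begin{itemize}
\item[(a)] If \eqref{bounds} holds for all radial planes with $\lambda\ge0$ and $c>1+\lambda/2$, the asymptotic Dirichlet problem is solvable for every equation \eqref{Aequ} of type $p$.
\item[(b)] If $n\ge3$ and $\lambda>-1$, the manifold in Theorem~\ref{thm_main}(b) can be chosen so that the problem is not solvable for the $p$-Laplacian.
\end{itemize}
\end{corollary}

Thus for $\lambda=0$ the constant $c=1$ is critical for every $p\in(1,n)$. For $p\ne2$ and $\lambda\ne0$ we do not determine the critical constant.

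As in the works of Cheng \cite{Cheng}, V\"ah\"akangas \cite{Va2}, and \cite{CHR}, our solvability proofs compare a solution with the radial extension of its boundary values by means of integral estimates. We replace the Young functions of \cite{Va2} and \cite{CHR} by a level set iteration in the manner of Stampacchia \cite{St}. The square root in \eqref{cond_lap} is gained from a strictly superharmonic barrier together with the weight $r^{2-n}$. The examples use the idea of Ancona and Borb\'ely that a convex warping function can push Brownian motion sideways. We apply it infinitely often, each time in new and strongly twisted polar coordinates.

Section~\ref{sec_preli} collects the preliminaries. Theorems~\ref{thm_A} and~\ref{thm_lap} are proved in Sections~\ref{sec_A} and~\ref{sec_lap}, respectively, and the examples are constructed in Section~\ref{sec_ex}.

\section{Preliminaries}\label{sec_preli}
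\subsection{Cartan-Hadamard manifolds}
We use polar coordinates $(r,\vartheta)$ about $o$ and identify $\partial_\infty M$ with the unit sphere $\Sph^{n-1}\subset T_oM$. Convergence to $\xi\in\partial_\infty M$ then means $r\to\infty$ and $\vartheta\to\xi$.

The distance $d$ to any point satisfies $\hess d^2\ge2g$. Hence $\Delta r\ge(n-1)/r$, and $E$ is nondecreasing. Integrating $\diver(r^{1-p}\nabla r)\ge(n-p)r^{-p}$ against $|v|^p$ gives Hardy's inequality
\begin{equation}\label{hardy}
\int_M|v|^pr^{-p}\le\Bigl(\frac p{n-p}\Bigr)^p\int_M|\nabla v|^p,\qquad 1<p<n,
\end{equation}
for compactly supported $v\in W^{1,p}(M)$.

Let $\Sigma$ be a compact $n$-dimensional minimal submanifold, with boundary, of a Cartan-Hadamard manifold. Let $v\ge0$ be subharmonic on $\Sigma$, let $x\in\Sigma$, and suppose that the ambient ball $B(x,R)$ does not meet $\partial\Sigma$. Then
\begin{equation}\label{mvi}
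v(x)\le C_nR^{-n}\int_{\Sigma\cap B(x,R)}v.
\end{equation}
This is the mean value inequality of Michael and Simon \cite{MS}. Its proof uses only $\Delta_\Sigma d^2\ge2n$ and $|\nabla d|\le1$.

\subsection{Jacobi equation}
If $f$ is a profile of $M$, then $f(r)/r\ge1$ is nondecreasing, and Rauch's comparison theorem gives
\begin{equation}\label{rauch}
|d\vartheta|\le 1/f(r),\qquad \area\partial B(o,R)\ge|\Sph^{n-1}|f(R)^{n-1}.
\end{equation}

\begin{lemma}\label{lem_jac}
Suppose that \eqref{bounds} holds for all radial planes, and let $\gamma=2c_*(\lambda)-1$. Then $M$ has a profile $f$ such that, for each $c'<c$, we have $f(r)\ge r(\log r)^{c'}$ for large $r$. Moreover, for large $r$, $E(r)\le C(\log r)^\gamma$ if $\lambda>-1$ and $E(r)\le C\log\log r$ if $\lambda=-1$.
\end{lemma}
\begin{proof}
Put $t=\log r$. If $F(0)=0$, $F'(0)=1$, and $r^2F''=Q(t)F$ with $Q\ge0$, then $x=\frac d{dt}\log(F/r)$ is nonnegative and satisfies $\dot x=Q-x-x^2$.

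Choose a profile $F=f$ with $Q=c/t$ for large $t$. For $c'<c''<c$, the function $c''/t$ is a subsolution of this equation for large $t$. Hence $x\ge c''/t-Ce^{-t}$, which gives the first claim.

Next choose $F$ so that $-F''/F$ is a lower bound for the radial curvatures and $Q=\Lambda t^\lambda$ for large $t$. Since $\gamma-1=\min\{\lambda,\lambda/2\}$, the function $Ct^{\gamma-1}$ is a supersolution for $t\ge t_0$ and all large $C$. Hence $x\le Ct^{\gamma-1}$. Bishop's comparison theorem gives $V(r)\le CrF(r)^{n-1}$, and the second claim follows.
\end{proof}

\subsection{The equations}\label{subsec_eq}
An operator $\cA$ is of type $p$ if $\cA_x\colon T_xM\to T_xM$ is continuous for a.e.\ $x$, depends measurably on $x$, and satisfies
\begin{gather*}
\langle\cA_x(v),v\rangle\ge\alpha|v|^p,\qquad|\cA_x(v)|\le\beta|v|^{p-1},\\
\langle\cA_x(v)-\cA_x(w),v-w\rangle>0,\qquad\cA_x(sv)=s|s|^{p-2}\cA_x(v)
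\end{gather*}
for $v\ne w$ and $s\ne0$. Solutions of \eqref{Aequ} are continuous weak solutions; their theory can be found in \cite{HKM}.

The Euclidean Sobolev inequality holds on $M$ with a constant depending only on $n$ \cite{HofSp}. Therefore Moser's iteration shows, for $p<n$, that nonnegative continuous subsolutions of \eqref{Aequ} satisfy
\begin{equation}\label{moser}
v(x)^p\le C(n,p,\beta/\alpha)R^{-n}\int_{B(x,R)}v^p.
\end{equation}
This iteration uses only the Sobolev and Caccioppoli inequalities and no upper bound on volumes.

Let $\theta_0\in C^\infty(\Sph^{n-1})$ and choose $H\ge1$ with $|\theta_0|\le H$. We fix $\theta\in C^\infty(M)$ with $|\theta|\le H$ and $\theta=\theta_0(\vartheta)$ for $r\ge1$. By \eqref{rauch},
\begin{equation}\label{gradtheta}
|\nabla\theta|\le C/f(r)\qquad\text{for }r\ge1.
\end{equation}
If $f(r)/r\to\infty$, the oscillation of $\theta$ on $B(x,r(x)/2)$ therefore tends to $0$ as $r(x)\to\infty$.

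For each of our equations there is a solution $u_j$ in $B_j=B(o,j)$ with boundary values $\theta$. It satisfies $|u_j|\le H$, and a subsequence of $(u_j)$ converges locally uniformly to a solution on $M$. For \eqref{Aequ} see \cite{HKM}, where the boundary condition reads $u_j-\theta\in W^{1,p}_0(B_j)$. For \eqref{Mequ} we have $u_j\in C^2(\bar B_j)$ because geodesic spheres are mean convex, and the compactness comes from the interior gradient estimate; see \cite[Section 2.4]{CHR} and \cite[Theorem 1.1]{Sp}.

To prove the solvability it is enough to show that, for every smooth $\theta_0$,
\begin{equation}\label{goal}
\limsup_{r(x)\to\infty}\ \limsup_{j\to\infty}\bigl(u_j(x)-\theta(x)\bigr)\le0.
\end{equation}
Indeed, $-u_j$ is the solution with data $-\theta$, so \eqref{goal} shows that the limit solution has boundary values $\theta_0$. By the comparison principle, two solutions in $C(\bar M)$ differ by at most the maximal difference of their boundary values. This gives the uniqueness and, by uniform approximation, the existence for continuous data.

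\subsection{Level sets}
\begin{lemma}\label{lem_level}
Let $(X,\nu)$ be a finite measure space partitioned into countably many sets $X_k$ with $\nu(X_k)\le m_k$. Let $p\ge1$ and $g_k\ge0$. Suppose that a bounded measurable function $w$ satisfies
\[
\int_X(w-s)_+^p\,d\nu\le\sum_kg_k^p\,\nu\bigl(X_k\cap\{w>s\}\bigr)\qquad\text{for all }s\ge0.
\]
Then, for every $m>0$, we have $\nu(\{w>s(m)\})\le m$, where
\[
s(m)=C_p\sum_kg_k\log\bigl(1+(m_k/m)^{1/p}\bigr).
\]
\end{lemma}
\begin{proof}
For $i\ge0$ let $s_i$ be the smallest $s\ge0$ with $\nu(\{w>s\})\le2^im$. Then $s_i$ is nonincreasing and vanishes for large $i$. If $s_{i+1}<s<s_i$, the hypothesis at the level $s_{i+1}$ gives
\[
(s-s_{i+1})^p\,2^im\le\sum_kg_k^p\min\{m_k,2^{i+1}m\}.
\]
Hence $s_i-s_{i+1}\le\sum_kg_k\min\{2^{-i}m_k/m,2\}^{1/p}$. Now sum over $i$ and use $\sum_{i\ge0}\min\{2^{-i}x,2\}^{1/p}\le C_p\log(1+x^{1/p})$ to obtain $s_0\le s(m)$.
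\end{proof}

\section{Dirichlet problem at infinity for $\cA$-harmonic functions}\label{sec_A}
In this section and the next one, constants $C$ do not depend on $j$. For $k\ge0$ we put
\[
t_k=\sigma^{k/4},\qquad r_k=e^{t_k},\qquad\ell_k=f(r_k)/r_k.
\]
For $r\in[r_{k-1},r_k]$ we have
\begin{equation}\label{discrete}
r^\sigma\ge r_{k+3}\qquad\text{and}\qquad f(r)\le\ell_kr.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
By \eqref{cond_A} and \eqref{discrete}, the series $\sum_k\ell_k^{-1}\log V(r_{k+3})$ converges. In particular $\ell_k\to\infty$.

Write $u=u_j$ and $w=u-\theta$. For $s\ge0$, the test function $(w-s)_+\in W^{1,p}_0(B_j)$ gives
\[
\alpha\int_{\{w>s\}}|\nabla u|^p\le\beta\int_{\{w>s\}}|\nabla u|^{p-1}|\nabla\theta|.
\]
By H\"older's inequality and \eqref{hardy},
\[
\int_{B_j}(w-s)_+^pr^{-p}\le C\int_{\{w>s\}}|\nabla\theta|^p.
\]
Let $d\nu=r^{-p}d\!\vol$. Put $X_0=B_j\cap\{r<r_1\}$ and $X_k=B_j\cap\{r_k\le r<r_{k+1}\}$ for $k\ge1$. By \eqref{gradtheta}, $r|\nabla\theta|\le C/\ell_k$ on $X_k$. So Lemma~\ref{lem_level} applies with $g_k=C/\ell_k$ and $m_k=C+V(r_{k+1})$. By dominated convergence, $s(m)\to0$ as $m\to\infty$. Given $\ve>0$, there is thus a number $m$, independent of $j$, such that
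\[
\nu(\{w>\ve\})\le m.
\]

Let $r(x)$ be so large that the oscillation of $\theta$ on $B(x,r(x)/2)$ is at most $\ve$, and let $j>2r(x)$. The subsolution $v=(u-\theta(x)-2\ve)_+$ is at most $2H$, and in this ball it vanishes outside $\{w>\ve\}$. Hence \eqref{moser} gives $v(x)^p\le Cm\,r(x)^{p-n}$. Since $p<n$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_p}(a)]
By Lemma~\ref{lem_jac}, $\log V(r)\le C(\log r)^{1+\lambda/2}$. The integral in \eqref{cond_A} is therefore bounded by $C\int^\infty t^{\lambda/2-c'}dt$, which converges for $c'$ close to $c$.
\end{proof}

\section{Dirichlet problem at infinity for the Laplace\\ and minimal graph equations}\label{sec_lap}
We treat the two equations together. Let $\Sigma\subset M\times\R$ be $\bar B_j\times\{0\}$ for the Laplace equation and the graph of $u_j$ for \eqref{Mequ}. In both cases $\Sigma$ is an $n$-dimensional minimal submanifold of a Cartan-Hadamard manifold, and $u=u_j$ is a harmonic function on $\Sigma$ with $u=\theta$ on $\partial\Sigma$. We regard $r$ and $\theta$ as functions on $M\times\R$ and let $\rho$ be the distance to $(o,0)$. Then $r\le\rho\le2r$ on $\Sigma\cap\{r\ge H\}$.

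\subsection{Area bound and Caccioppoli inequality}
\begin{lemma}\label{lem_area}
For $R\ge1$ we have $\area(\Sigma\cap\{r\le R\})\le CV(R+1)$.
\end{lemma}
\begin{proof}
Only the graph needs an argument. Put $\zeta=\min\{1,(R+1-r)_+\}$ and $W=\sqrt{1+|\nabla u|^2}$. Testing \eqref{Mequ} with $(u-\theta)\zeta$ gives
\[
\int_{B_j}\zeta\frac{|\nabla u|^2}W\le\int_{B_j}\bigl(\zeta|\nabla\theta|+2H|\nabla\zeta|\bigr)\le CV(R+1).
\]
The claim follows because $W\le1+|\nabla u|^2/W$.
\end{proof}

In the rest of this section $\nabla$, $\Delta$, and the integrals refer to $\Sigma$, and $\bar\nabla$ is the gradient in $M\times\R$.

\begin{lemma}\label{lem_cacc}
Let $\psi\in C^1(\R)$ be positive, integrable at $+\infty$, and such that $|\psi'|\le\psi/2$. Put
\[
b=\int_{\log\rho}^\infty\psi(t)\,dt,\qquad w=u-\theta-b,
\]
and suppose that $w\le0$ where $r\le H$. Then, for all $s\ge0$,
\[
\int_\Sigma(w-s)_+\,\psi(\log\rho)\rho^{-n}\le\frac32\int_{\{w>s\}}\rho^{2-n}|\bar\nabla\theta|^2.
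\]
\end{lemma}
\begin{proof}
Let $\tau=|\nabla\rho|^2\le1$ and $G=\rho^{2-n}$. From $\Delta\rho^2\ge2n$ we get $\rho^2\Delta\log\rho\ge n-2\tau$. Consequently
\[
-\Delta G\ge n(n-2)(1-\tau)\rho^{-n},\qquad
-\rho^2\Delta b\ge(n-2\tau)\psi+\tau\psi'\ge\psi/2,
\]
where the last step uses $n\ge3$. Where $r\ge1$, the vectors $\bar\nabla\theta$ and $\bar\nabla\rho$ are orthogonal. The inner product of their tangential parts thus equals minus that of their normal parts, and so
\[
|\langle\nabla\theta,\nabla\rho\rangle|\le|\bar\nabla\theta|\sqrt{1-\tau}.
\]
The function $v=(w-s)_+$ vanishes on $\partial\Sigma$ and where $r\le H$. We multiply the inequality $\Delta(u-b)\ge\psi/(2\rho^2)$ by $vG$ and integrate by parts:
\begin{align*}
\frac12\int_\Sigma v\psi\rho^{-n}
&\le-\int_{\{v>0\}}\langle\nabla v+\nabla\theta,G\nabla v+v\nabla G\rangle\\
&=\int_{\{v>0\}}\Bigl(-G|\nabla v|^2-G\langle\nabla\theta,\nabla v\rangle+\tfrac12v^2\Delta G-v\langle\nabla\theta,\nabla G\rangle\Bigr).
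\end{align*}
The first two terms add up to at most $\frac14G|\bar\nabla\theta|^2$. The last two add up to at most
\[
-\frac{n(n-2)}2(1-\tau)\rho^{-n}v^2+(n-2)v\rho^{1-n}|\bar\nabla\theta|\sqrt{1-\tau}\le\frac{n-2}{2n}G|\bar\nabla\theta|^2.\qedhere
\]
\end{proof}

\subsection{Solving the asymptotic Dirichlet problem}
\begin{proof}[Proof of Theorem~\ref{thm_lap}]
Put
\[
E_k=E(r_{k+3})\ge1,\qquad a_k=\frac{\sqrt{t_kE_k}}{\ell_k},\qquad\eta_k=\frac{a_k}{t_k}.
\]
By \eqref{cond_lap} and \eqref{discrete}, $\sum_ka_k<\infty$. In particular $\ell_k\to\infty$, and $a_k\le1$ for large $k$. By \eqref{rauch}, $V(2r_k)\ge C^{-1}r_k^n\ell_k^{n-1}$. Hence $E_k\to\infty$ and, for large $k$,
\begin{equation}\label{etalow}
\eta_k^{-1}=\ell_k\sqrt{t_k/E_k}\le\ell_k^2\le Ce^{E(r_{k+1})}.
\end{equation}

Fix a large integer $i$; the constants below do not depend on it. Define
\[
\psi(t)=He^{(t_i+1-t)/2}+\sum_{k\ge i}\eta_k\int_{t_k}^{t_{k+1}+1}e^{-|t-s|/2}\,ds.
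\]
Then $|\psi'|\le\psi/2$, and $\psi\ge\eta_k/2$ on $[t_k,t_{k+1}+1]$ for $k\ge i$. Let $b$ and $w$ be as in Lemma~\ref{lem_cacc}. Where $r\le r_i$ we have $\log\rho\le t_i+1$, so $b\ge2H$ and $w\le0$. Moreover,
\begin{equation}\label{bsmall}
b\le2He^{(t_i+1-\log\rho)/2}+C\sum_{k\ge i}a_k.
\end{equation}

For $k\ge i$ let $X_k=\Sigma\cap\{r_k\le r<r_{k+1}\}$, and let $\nu$ be the measure on $\bigcup_kX_k$ that has density $\eta_k\rho^{-n}$ on $X_k$. The set $X_k$ is covered by at most $Ct_k$ shells $\{R/2\le r\le R\}$ with $R\le r_{k+1}$. Therefore Lemma~\ref{lem_area} gives
\[
\nu(X_k)\le C\eta_kt_ke^{E_k}\le Ce^{E_k}=:m_k.
\]
On $X_k$ we have $\rho|\bar\nabla\theta|\le C/\ell_k$. By Lemma~\ref{lem_cacc}, the hypothesis of Lemma~\ref{lem_level} holds with $p=1$ and
\[
g_k=\frac C{\eta_k\ell_k^2}=\frac{Ca_k}{E_k}.
\]
Take $m=e^{-2E_i}$. Then $\log(1+m_k/m)\le CE_k$ for $k\ge i$, and we conclude that
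\begin{equation}\label{smallset}
\nu(\{w>s_i\})\le e^{-2E_i},\qquad\text{where } s_i=C\sum_{k\ge i}a_k.
\end{equation}

Now let $r_{i+1}\le r(x)<r_{i+2}$ and $j>2r(x)$. Let $\bar x\in\Sigma$ be the point over $x$, and let $D=\Sigma\cap B(\bar x,r(x)/2)$. Then $D\subset X_i\cup X_{i+1}\cup X_{i+2}$. By \eqref{etalow}, the density of $\nu$ on $D$ is at least $C^{-1}e^{-E_i}r(x)^{-n}$. So \eqref{smallset} gives
\[
\area\bigl(D\cap\{w>s_i\}\bigr)\le Ce^{-E_i}r(x)^n.
\]
On $D$ we have $\log\rho\ge t_{i+1}-1$. By \eqref{bsmall} and \eqref{gradtheta}, there are numbers $\ve_i\to0$, independent of $x$ and $j$, such that $s_i+b+|\theta-\theta(x)|\le\ve_i$ on $D$. The subharmonic function $v=(u-\theta(x)-\ve_i)_+$ is at most $2H$ and vanishes on $D\setminus\{w>s_i\}$. Thus \eqref{mvi} yields
\[
u_j(x)-\theta(x)\le\ve_i+Ce^{-E_i},
\]
which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(a)]
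Choose $c'\in(c_*(\lambda),c)$. By Lemma~\ref{lem_jac}, the integral in \eqref{cond_lap} is bounded by $C\int^\infty t^{(\gamma-1)/2-c'}dt$, with an extra factor $\sqrt{\log t}$ in the integrand if $\lambda=-1$. It converges because $c'>(\gamma+1)/2$.
\end{proof}

\section{Manifolds without nonconstant bounded solutions}\label{sec_ex}
Let $n\ge3$, $c=c_*(\lambda)$, and $\gamma=2c-1$. We write $t=\log r$ and view functions of $r$ also as functions of $t$. Choose a smooth convex function $f$ with $f(r)=r$ near $0$ and
\[
f(r)=r\,t^c\exp(-t^{-1/2})\qquad\text{for large }r.
\]
This is possible since $f''>0$ and $f'>f/r>1$ for large $r$. Put $\ell=f/r$ and $\kappa=rf'/f\ge1$. For large $t$,
\begin{equation}\label{fprop}
\kappa=1+\frac ct+\frac1{2t^{3/2}},\qquad
\frac{r^2f''}f=\kappa_t+\kappa^2-\kappa=\frac ct+\frac1{2t^{3/2}}+O(t^{-2}).
\end{equation}
The model $dr^2+f(r)^2d\vartheta^2$ is a Cartan-Hadamard manifold whose tangential curvatures are $(-1+o(1))/r^2$. Until Section~\ref{subsec_end} we assume $\lambda>-1$, so that $c>1/2$ and $\gamma>0$.

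Fix a large $t_*$. We call a metric $g=dr^2+f(r)^2h_t$ on $\R^n$ \emph{admissible} if $h_t$ is the standard metric of $\Sph^{n-1}$ for $t\le t_*$, if $h_t$ does not depend on $t$ for large $t$, and if for $t\ge t_*$
\begin{equation}\label{adm}
\begin{aligned}
-2-\Lambda t^\lambda\le r^2K(P)&\le-c/t&&\text{for all planes }P,\\
r^2K(P)&\ge-\Lambda t^\lambda&&\text{for all radial planes }P.
\end{aligned}
\end{equation}
The model is admissible. The examples are obtained by iterating the following statement.

\begin{proposition}\label{prop_step}
Let $g$ be admissible, $x_1,x_2\in\R^n$, $0<\ve\le1$, and $R>0$. There are an admissible metric $\tilde g$ that equals $g$ on $B(o,R)$ and a closed ball $\bar B$ centered at $o$ and containing $x_1,x_2$ such that
\[
|u(x_1)-u(x_2)|\le5\ve
\]
for every function $u$ that is $\tilde g$-harmonic near $\bar B$ and satisfies $|u|\le1$.
\end{proposition}

The idea is as follows. We stretch the parallels of the spheres, most strongly at the equator. This creates a drift towards the equator of size $t^\gamma/\ell^2\approx1/t$. Since $1/t$ is not integrable, harmonic functions become nearly independent of the latitude. The meridians are chosen to wind so much that this forces $u(x_1)$ to be close to $u(x_2)$.

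\subsection{Twisted polar coordinates}
Fix the data of Proposition~\ref{prop_step}, and let $h$ be the value of $h_t$ for large $t$.

\begin{lemma}\label{lem_dens}
There is a smooth signed measure $\varphi$ on $\Sph^{n-1}$ of total mass zero such that, for all large $T$ and all $g$-harmonic functions $u$ on $\{t\le T\}$ with $|u|\le1$,
\[
\Bigl|u(x_1)-u(x_2)-\int u(T,\cdot)\,d\varphi\Bigr|\le\ve.
\]
\end{lemma}
\begin{proof}
Choose $\tau_0$ so that $x_1,x_2\in\{t<\tau_0\}$ and $h_t=h$ for $t\ge\tau_0$. Choose $\tau_1$ with $e^{\tau_0-\tau_1}=\ve/10$. The difference of the harmonic measures of $\{t<\tau_1\}$ at $x_1$ and $x_2$ is smooth, has mass zero, and has total variation at most $2$. Approximate it within $\ve/10$ in total variation by a finite sum $\sum_i\varphi_i\,dv_h$, where $\Delta_h\varphi_i=-\nu_i\varphi_i$ and $\nu_i>0$.

Let $u^*$ be harmonic in $\{\tau_0<t<T\}$ with $u^*=0$ on $\{t=\tau_0\}$ and $u^*=u$ on $\{t=T\}$. Since $e^{-t}=1/r$ is superharmonic, $|u-u^*|\le\ve/10$ on $\{t=\tau_1\}$. Separation of variables gives
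\[
\int u^*(\tau_1,\cdot)\varphi_i\,dv_h=\frac{y_i(\tau_1)}{y_i(T)}\int u(T,\cdot)\varphi_i\,dv_h,
\]
where $\ddot y_i+((n-1)\kappa-1)\dot y_i=\nu_i\ell^{-2}y_i$, $y_i(\tau_0)=0$, and $\dot y_i(\tau_0)=1$. The function $y_i$ is increasing, so the ratio has a limit $\alpha_i\in[0,1]$ as $T\to\infty$. Take $\varphi=\sum_i\alpha_i\varphi_i\,dv_h$. The total error is at most $4\ve/10+o(1)$.
\end{proof}

Let $(z_*,y_*)\in[-\pi/2,\pi/2]\times\Sph^{n-2}$ be the standard latitude and longitude on $\Sph^{n-1}$. By \emph{polar coordinates} $(z,y)$ we mean their composition with a diffeomorphism of $\Sph^{n-1}$. We write $dy^2$ and $dy$ for the standard metric and measure of $\Sph^{n-2}$.

\begin{lemma}\label{lem_twist}
There are polar coordinates in which $d\varphi=\Phi(z,y)\,dz\,dy$ satisfies
\[
\int_{\{|z|\ge1/4\}}|\Phi|\,dz\,dy\le\ve,\qquad
\int_{\Sph^{n-2}}\Bigl|\int_{-\pi/2}^{\pi/2}\Phi(z,y)\,dz\Bigr|\,dy\le\ve.
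\]
Moreover, $z$ is an odd increasing function of $z_*$, and $|z|\le1/4$ where $|z_*|\le1$.
\end{lemma}
\begin{proof}
The first inequality and the last sentence are achieved by a reparametrization of $z_*$ that is the identity near the poles. They are preserved by the coordinate changes that replace $\Phi(z,y)$ by $\Phi(z,Q(z)y)$, where $Q$ is a smooth path in $SO(n-1)$ that is constant near $z=\pm\pi/2$.

Divide $[-\pi/2,\pi/2]$ into $I$ equal intervals. First let $Q$ be constant on each of them, with independent Haar distributed values. For fixed $y$, the integral $\int\Phi(z,Q(z)y)\,dz$ is a sum of $I$ independent random variables of size $O(1/I)$. Its mean is zero because $\varphi$ has mass zero. So its mean square is $O(1/I)$, and for some choice of the values its norm in $L^2(dy)$ is $O(I^{-1/2})$. Take $I$ large. Since $SO(n-1)$ is connected, $Q$ can be made smooth by changing it on a set of arbitrarily small measure near the jumps.
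\end{proof}

\subsection{The new metric}
Let $\chi\colon\R\to[0,1]$ be the smooth function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\chi'(x)=\mathrm{const}\cdot\exp(-1/(x(1-x)))$ in between. There $|\chi''|\le\chi'/(x(1-x))^2$. Considering separately the points where $(x(1-x))^2\ge2/T$ and the others, we get
\begin{equation}\label{chi}
|\chi''|\le\tfrac12T\chi'+\exp(-T^{1/3})\qquad\text{for large }T.
\end{equation}

We choose parameters in the following order.
\begin{itemize}
\item A small $\mu\in(0,1]$ depending only on $n$, $c$, and $\Lambda$; see Lemma~\ref{lem_curv}.
\item A number $A\ge1$ such that $h'=A^2(dz^2+\cos^2\!z\,dy^2)\ge h$, where $(z,y)$ are the coordinates of Lemma~\ref{lem_twist}.
\item An integer $m\ge n\,4^\gamma A^2\mu^{-1}\max\chi'$.
\item A large number $T$.
\end{itemize}
From now on $O$, $o$, and $C$ refer to $T\to\infty$. They may depend on everything chosen before $T$, but not on the function $u$. Constants $C_0$ depend only on $n$ and $c$. Put
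\[
T_j=2^jT,\qquad S=T_{2m+2},\qquad\delta=(\log T)^{-2},\qquad L=A\ell.
\]
Fix a smooth cutoff function $\omega_0\colon\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Define
\[
\omega(z)=\omega_0(z)\bigl(2-\sqrt{z^2+\delta^2}\bigr),\qquad
q(t)=\mu\sum_{j=1}^mT_{2j}^\gamma\,\chi(t/T_{2j}-1).
\]
The function $q$ vanishes for $t\le T_2$ and increases only on the intervals $[T_{2j},T_{2j+1}]$, $1\le j\le m$. Using \eqref{chi}, and the inequality $(\omega_0')^2\le C_0\omega_0$ for the nonnegative function $\omega_0$, we have
\begin{equation}\label{qomega}
\begin{gathered}
0\le q\le C_0\mu t^\gamma,\qquad0\le q'\le C_0\mu t^{\gamma-1},\qquad|q''|\le\tfrac12q'+t^{-2},\\
0\le\omega\le2,\qquad(\omega')^2\le C_0\omega,\qquad|\omega''|\le C_0/\delta.
\end{gathered}
\end{equation}
Finally, let $\tilde g=dr^2+f(r)^2\tilde h_t$, where
\[
\tilde h_t=\begin{cases}
h_t,&\text{if }t\le T_0;\\
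h+\chi(t/T-1)(h'-h),&\text{if }T_0\le t\le T_1;\\
A^2\bigl(dz^2+e^{2q(t)\omega(z)}\cos^2\!z\,dy^2\bigr),&\text{if }t\ge T_1.
\end{cases}
\]
This is a smooth metric because $\omega$ vanishes near the poles.

\begin{lemma}\label{lem_curv}
If $\mu$ is small enough and $T$ is large enough, then $\tilde g$ is admissible.
\end{lemma}
\begin{proof}
First let $T_0\le t\le T_1$. The shape operator of the spheres is $\mathsf S=(\kappa I+\mathsf B)/r$, where $\mathsf B=\frac12\tilde h_t^{-1}\partial_t\tilde h_t\ge0$. The tensor $\mathsf B$ and its covariant derivative with respect to $\tilde h_t$ are $O(T^{-1})$, and $\partial_t\mathsf B=O(T^{-2})$. The radial curvatures are the values of the quadratic form $-(\partial_r\mathsf S+\mathsf S^2)$, and
\[
r^2(\partial_r\mathsf S+\mathsf S^2)=\frac{r^2f''}fI+(2\kappa-1)\mathsf B+\partial_t\mathsf B+\mathsf B^2.
\]
By \eqref{fprop}, the eigenvalues of this operator lie between $c/t+t^{-3/2}/4$ and $C/T=o(t^\lambda)$. By the Gauss equation, planes tangent to the spheres have $r^2K=-1+o(1)$. By the Codazzi equation, $r^2$ times a curvature component with exactly one radial entry is $O(T^{-1}\ell^{-1})=o(T^{-3/2})$, because $c>1/2$. Every plane has an orthonormal basis $X$, $\cos\alpha\,\partial_r+\sin\alpha\,Y$ with $X,Y$ orthonormal and tangent to the sphere. Hence \eqref{adm} holds.

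Now let $t\ge T_1$; all estimates will be uniform in $t$. Put $F=Af$ and $\phi=q\omega$. Then $\tilde g$ is a warped product with base metric $dr^2+F^2dz^2$, fiber $\Sph^{n-2}$, and warping function $J=Fe^\phi\cos z$. By \cite{BO}, its curvature operator is diagonal in the bivectors of an orthonormal frame. The corresponding values of $-r^2K$ are
\[
\frac{r^2f''}f,\qquad\text{the eigenvalues of }\cH=\frac{r^2\hess J}J,\qquad
\cH_0=\frac{r^2(|\nabla J|^2-1)}{J^2},
\]
where the last one occurs only if $n\ge4$. For an arbitrary plane, $-r^2K$ is a convex combination of these values. We compute $\cH$ in the frame $\partial_r$, $F^{-1}\partial_z$. For radial planes, $-r^2K$ then lies between $r^2f''/f$ and $\cH_{11}$.

The components of $\hess J$ are $J_{rr}$, $F^{-1}(J_{rz}-J_zF'/F)$, and $F^{-2}J_{zz}+J_rF'/F$. This gives $\cH=\xi\otimes\xi+\cN$, where $\xi=(q'\omega,\,q\omega'/L)$ and
\begin{align*}
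\cN_{11}&=r^2f''/f+\bigl((2\kappa-1)q'+q''\bigr)\omega,\\
\cN_{12}&=L^{-1}q'(\omega'-\omega\tan z),\\
\cN_{22}&=\kappa(\kappa+q'\omega)+L^{-2}(q\omega''-2q\omega'\tan z-1).
\end{align*}
Similarly,
\[
\cH_0=(\kappa+q'\omega)^2+L^{-2}\Bigl((q\omega')^2-2q\omega'\tan z-1+\frac{1-e^{-2\phi}}{\cos^2z}\Bigr).
\]
On the support of $\omega$, the functions $\tan z$ and $1/\cos z$ are bounded. Since $\gamma=2c-1$, we have $q/L^2\le C_0/t$ and $q'/L^2\le C_0/t^2$. Thus \eqref{fprop} and \eqref{qomega} give
\begin{gather*}
\cN_{11}\ge c/t+\tfrac12q'\omega,\qquad\cN_{12}^2=o(1)\,q'\omega,\qquad\cN_{22}=\kappa(\kappa+q'\omega)+o(1),\\
\cH_0=(\kappa+q'\omega)^2+(q\omega'/L)^2+o(1).
\end{gather*}
Hence $\cH\ge\cN\ge(c/t)I$ and $\cH_0\ge1/2$. This is the upper bound in \eqref{adm}.

For the lower bounds, recall that $\gamma-1=\min\{\lambda,\lambda/2\}$. Therefore $t^{\gamma-1}$, $t^{2\gamma-2}$, and $t^{2\gamma-2c}=t^{\gamma-1}$ are all at most $t^\lambda$. It follows that
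\[
\cH_{11}\le C_0/t+C_0\mu t^\lambda,\qquad\max\{\tr\cH,\cH_0\}\le1+o(1)+C_0\mu t^\lambda.
\]
It suffices to take $\mu$ with $C_0\mu\le\Lambda/2$.
\end{proof}

\subsection{Harmonic functions of the new metric}
Let $u$ be $\tilde g$-harmonic near the ball $\bar B=\{t\le2S\}$, with $|u|\le1$.

\begin{lemma}\label{lem_trans}
We have $\int u(T_2,\cdot)\,d\varphi=\int u(T_0,\cdot)\,d\varphi+o(1)$.
\end{lemma}
\begin{proof}
For $T/2\le t\le T_2$ the equation reads $u_{tt}+Du_t+\ell^{-2}\Delta_{\tilde h_t}u=0$. Here $D=(n-1)\kappa-1+\tr\mathsf B$ satisfies $D=n-2+O(T^{-1})$ and $D_t=O(T^{-2})$. Let $a(t)=\int u(t,\cdot)\,d\varphi$. Integration by parts shows that $\int\Delta_{\tilde h_t}u\,d\varphi=O(1)$, since $\varphi$ is smooth and $\tilde h_t$ stays in a fixed compact family. Hence
\[
\frac d{dt}\Bigl(\dot a+\int Du\,d\varphi\Bigr)=O(T^{-2}+T^{-2c})=o(T^{-1}).
\]
So $\dot a+(n-2)a=a_*+o(1)$ on $[T/2,T_2]$ for some number $a_*$. We integrate this equation from $T/2$. As $a$ is bounded, we find that $a_*$ is bounded and that $a=a_*/(n-2)+o(1)$ on $[T_0,T_2]$.
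\end{proof}

\begin{lemma}\label{lem_ridge}
Let $Y\in C^\infty(\Sph^{n-2})$ with $\|Y\|_{L^1}\le1$ and $\|\Delta Y\|_{L^1}\le1$, and put $U(t,z)=\int u(t,z,y)Y(y)\,dy$. Then
\[
U(T_2,z)=U(S,0)+o(1),
\]
uniformly in $Y$ and in $|z|\le1/4$.
\end{lemma}
\begin{proof}
For $t\ge T_1$, the operator $r^2\Delta$ acts on functions of $(t,z)$ as
\[
\cL=\partial_t^2+D\partial_t+L^{-2}\cZ_z,\qquad\cZ_z=\partial_z^2+\mathfrak b\,\partial_z,
\]
where
\[
D=(n-1)\kappa-1+(n-2)q'\omega\ge n-2,\qquad\mathfrak b=(n-2)(q\omega'-\tan z).
\]
Its remaining part is $L^{-2}e^{-2\phi}(\cos z)^{-2}\Delta_y$. Therefore
\begin{equation}\label{LU}
|U|\le1\quad\text{and}\quad|\cL U|\le CT^{-2c}\qquad\text{on }[T_1,2S]\times[-\tfrac12,\tfrac12].
\end{equation}
For $|z|\le1/2$ we have $\mathfrak b\sgn z\le0$. If in addition $|z|\ge\delta$, then $\mathfrak b\sgn z\le-q/2$.

\emph{Step 1.} We claim that
\begin{equation}\label{osc}
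\Omega:=\max_{|z|\le2\delta}|U(S,z)-U(S,0)|=o(1).
\end{equation}
We double the variable $z$, as in \cite{IL}. Consider $U(t,z)-U(t,z')$ on the set
\[
\{|t-S|\le S/2,\ -4\delta\le z'\le z\le4\delta\}.
\]
There $q$ is constant, so $D=(n-1)\kappa-1$ does not depend on $z$. For the operator $\cL_2=\partial_t^2+D\partial_t+L^{-2}(\cZ_z+\cZ_{z'})$, the estimate \eqref{LU} thus gives
\[
\bigl|\cL_2\bigl(U(t,z)-U(t,z')\bigr)\bigr|\le C/T.
\]
For $|z|\le4\delta$ we have $\omega''\le-1/(100\delta)$, and so $\mathfrak b_z\le-N$ with $N=q(S)/(100\delta)$. Let $s=\sqrt N(z-z')$ and $\Gamma=\log(1+s)$. Then
\[
(\cZ_z+\cZ_{z'})\Gamma\le-N\Bigl(\frac2{(1+s)^2}+\frac s{1+s}\Bigr)\le-\frac N2.
\]
Since $q(S)\ge\mu T^\gamma$, it follows that $\cL_2\Gamma\le-1/(C\delta T)$. The function
\[
\Gamma_0=\frac{4(t-S)^2}{S^2}+\chi\Bigl(\frac{|z|}{2\delta}-1\Bigr)+\chi\Bigl(\frac{|z'|}{2\delta}-1\Bigr)
\]
satisfies $\cL_2\Gamma_0\le C/T+C\delta^{-2}T^{-2c}\le C/T$. It is at least $1$ on all faces of our set except $\{z=z'\}$, where $U(t,z)-U(t,z')$ vanishes. For a large $C_1$ independent of $T$, the maximum principle gives
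\[
|U(t,z)-U(t,z')|\le2\Gamma_0+C_1\delta\,\Gamma.
\]
Hence $\Omega=O(\delta\log T)$, which proves \eqref{osc}.

\emph{Step 2.} On the rectangle $[T_1,S]\times[-1/2,1/2]$ define
\[
z_0(t)=\frac14-\frac1{4m}\sum_{j=1}^m\chi(t/T_{2j+1}-1),\qquad
Z=\chi\Bigl(\frac{|z|-z_0(t)}\delta-1\Bigr).
\]
Thus $z_0(T_2)=1/4$ and $z_0(S)=0$. The smooth function $Z$ equals $0$ for $|z|\le z_0+\delta$ and $1$ for $|z|\ge z_0+2\delta$. Put $\eta=\delta^{-3}(T^{-2}+T^{-2c})$, so that $T\eta\to0$. Then
\begin{equation}\label{LZ}
\cL Z=\delta^{-1}\chi'\cdot\bigl(D|z_0'|+L^{-2}\mathfrak b\sgn z\bigr)+o(\eta).
\end{equation}
We check that the first term is nonpositive. This is clear where $z_0'=0$. Otherwise $t\in[T_{2j+1},T_{2j+2}]$ for some $1\le j\le m$. Then $q'=0$, $D\le n$, and
\[
|z_0'|\le\frac{\max\chi'}{2mt},\qquad\frac q{L^2}\ge\frac{\mu(t/4)^\gamma}{A^2t^{2c}}=\frac\mu{4^\gamma A^2t}.
\]
By the choice of $m$ we have $n|z_0'|\le q/(2L^2)$. Since $|z|\ge\delta$ wherever $\chi'\ne0$, the assertion follows.

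Since $D\ge1$, the function
\[
\Xi=Z+e^{T_1-t}+\eta(S-t)
\]
therefore satisfies $\cL\Xi\le-\eta/2$, whereas $\cL U=o(\eta)$. On the boundary of the rectangle we have $\Xi\ge1$, except possibly where $t=S$ and $|z|\le2\delta$. The maximum principle gives $|U-U(S,0)|\le\Omega+2\Xi$. For $t=T_2$ and $|z|\le1/4$ we have $Z=0$, and so $\Xi=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_step}]
The functions $\Phi(z,\cdot)$, $|z|\le1/4$, are bounded in $C^2(\Sph^{n-2})$. Applying Lemma~\ref{lem_ridge} to a fixed multiple of each of them and integrating in $z$, we obtain
\[
\int_{\{|z|\le1/4\}}u(T_2,\cdot)\,d\varphi=\int_{\Sph^{n-2}}u(S,0,y)\int_{-1/4}^{1/4}\Phi(z,y)\,dz\,dy+o(1).
\]
So $|\int u(T_2,\cdot)\,d\varphi|\le3\ve+o(1)$ by Lemma~\ref{lem_twist}. Lemmas~\ref{lem_trans} and~\ref{lem_dens} now give $|u(x_1)-u(x_2)|\le4\ve+o(1)$. Take $T$ large.
\end{proof}

\subsection{The limit manifold}\label{subsec_end}
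The next lemma transfers the conclusion from harmonic functions to minimal graphs.

\begin{lemma}\label{lem_min}
Let $M$ be a Cartan-Hadamard manifold with $n\ge3$ whose sectional curvatures satisfy $|K|\le C(1+r)^{-3/2}$. If all bounded harmonic functions on $M$ are constant, so are all bounded solutions of \eqref{Mequ}.
\end{lemma}
\begin{proof}
Let $u$ be a bounded solution. Since the curvature is bounded and the injectivity radius is infinite, $|\nabla u|$ is bounded by the interior gradient estimate \cite[Theorem 1.1]{Sp}.

Let $r(x)$ be large and $\varrho=r(x)^{3/4}$. The metric $\varrho^{-2}g$ has uniformly bounded curvature on its unit ball about $x$. So it has harmonic coordinates with uniform $C^{1,\alpha}$ bounds on a ball of fixed size \cite{JK}. In this metric $v=u/\varrho$ solves \eqref{Mequ} and has bounded gradient. By \cite[Theorem 13.1]{GT}, $\nabla v$ is uniformly H\"older continuous on a smaller ball. Thus \eqref{Mequ} is a linear uniformly elliptic equation for $v$ with uniformly H\"older coefficients, and the Schauder estimates bound the first two derivatives of $v$ at $x$ by $C\sup|v|\le C/\varrho$. In the original metric this means $|\nabla u|\le C\varrho^{-1}$ and $|\nabla^2u|\le C\varrho^{-2}$ at $x$. Hence, by \eqref{Mequ},
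\[
|\Delta u|\le|\nabla u|^2|\nabla^2u|\le C(1+r)^{-3}\qquad\text{on }M.
\]
The function $w=(1+r^2)^{-1/4}$ satisfies $\Delta w\le-\frac14(1+r^2)^{-5/4}$. So the harmonic function in $B_j$ with boundary values $u$ differs from $u$ by at most $Cw$. Letting $j\to\infty$, we find a bounded harmonic function, and thus a constant, within $Cw$ of $u$. Therefore $u$ has a limit as $r\to\infty$, and it is constant by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
For $\lambda=-1$ we take the model $dr^2+f^2d\vartheta^2$. It satisfies the curvature bounds by \eqref{fprop}. By March's criterion \cite{March}, it has a nonconstant bounded harmonic function only if
\[
\int_1^\infty f(s)^{n-3}\int_s^\infty f(r)^{1-n}\,dr\,ds<\infty.
\]
This integral diverges like $\int^\infty ds/(s\log s)$.

Let $\lambda>-1$. Choose a sequence $(x_i)$ in which every point of a countable dense subset of $\R^n$ occurs infinitely often. Starting from the model, apply Proposition~\ref{prop_step} repeatedly. At the $i$-th step use the points $x_i$ and $o$, the number $\ve=1/i$, and a radius $R\ge i$ larger than those of all earlier balls $\bar B$. The metrics stabilize on compact sets. The limit is a complete metric on $\R^n$ in which $r$ is the distance to $o$. It coincides with the model for $t\le t_*$ and satisfies \eqref{adm} for $t\ge t_*$. So we obtain a Cartan-Hadamard manifold with the required curvature bounds; if $\lambda>0$, we carry out the construction with $\Lambda/2$ in place of $\Lambda$ to absorb the term $-2$ in \eqref{adm}. Every harmonic function with $|u|\le1$ satisfies $|u(x_i)-u(o)|\le5/i$ for all $i$, and is therefore constant.

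In both cases Lemma~\ref{lem_min} gives the statement about \eqref{Mequ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_p}(b)]
We modify the barrier in Step 2 of Lemma~\ref{lem_ridge} to
\[
\Xi=Z+e^{\varsigma(T_1-t)}+\eta(S-t),\qquad\varsigma=\frac{n-p}{2n}.
\]
Its gradient does not vanish, since $\Xi_z=0$ implies $Z_t=0$ and thus $\Xi_t<0$. The base metric of the warped product is $e^{2t}g_0$ with $g_0=dt^2+L^2dz^2$. The formula for the Hessian under a conformal change gives
\[
r^2|\nabla\Xi|^{2-p}\Delta_p\Xi=\cL\Xi-(p-2)\Xi_t+(p-2)\hess_{g_0}\Xi(e,e),
\]
where $e$ is the $g_0$-unit vector in the direction of $\nabla\Xi$. Thus $D$ is replaced by $D_p=D-p+2$. We have $D_p\ge n-p$ everywhere and $D_p\le n$ where $q'=0$. Also $|\hess_{g_0}Z|=o(\eta)$ and $|\hess_{g_0}t|=O(1/T)$. So the three summands of $\Xi$ contribute at most
\[
o(\eta),\qquad\bigl(n\varsigma^2-(n-p)\varsigma+o(1)\bigr)e^{\varsigma(T_1-t)},\qquad-(n-p+o(1))\eta,
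\]
respectively, the first by the argument following \eqref{LZ}. Hence, for large $T$, $\Xi$ is $p$-superharmonic in $\{T_1<t<S,\ |z|<1/2\}$.

At the $i$-th step of the construction, take $T$ so large that this holds, that $\Xi\le1/i$ on $\{t=T_2,\ |z|\le1/4\}$, and that $\{|z|\le2\delta\}\subset\{|z_*|\le1/i\}$. Suppose that $u\in C(\bar M)$ is $p$-harmonic with boundary values $|z_*|/2$. Then $0\le u\le1$. The comparison principle and the last sentence of Lemma~\ref{lem_twist} give, with $T_2$ and $S$ from the $i$-th step,
\[
\max_{\{t=T_2,\ z_*=1\}}u\le\frac1i+\max_{\{t=S,\ |z_*|\le1/i\}}u.
\]
As $i\to\infty$, the left side tends to $1/2$ and the right side tends to $0$. This is a contradiction.
\end{proof}

\end{document}
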